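\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\nph}{\varphi}
\newcommand{\nep}{\epsilon}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}

\begin{document}

\title{Testing concurrency on unitaries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Brannan, Harris, Todorov and Turowska that perfect quantum commuting strategies of concurrent quantum non-local games arise from traces, which can be taken amenable, finite dimensional or abelian for approximately quantum, quantum or local strategies. Concurrency is tested on one unitary at a time, and the only estimate needed is the contractivity of unital completely positive maps. We deduce a converse for all four classes, and the tracial description of quantum output mirror games with bijective projections of rank one. We show that the latter description fails in higher rank.
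\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}

Traces are the main link between non-local games and operator algebras. In a non-local game, two players who cannot communicate receive questions from a finite set $X$ and return answers from a finite set $A$. The game is \emph{synchronous} if equal questions must receive equal answers. It was shown in \cite{psstw} that the perfect quantum commuting strategies of such a game have the form $p(a,b|x,y) = \tau(e_{x,a}e_{y,b})$ for a tracial state $\tau$, and in \cite{kps} that approximately quantum strategies correspond to amenable traces.

When questions and answers are quantum states, a strategy is a no-signalling quantum channel $\Gamma : M_X\otimes M_X\to M_A\otimes M_A$ \cite{dw, tt}. Brannan, Harris, Todorov and Turowska \cite{bhtt} called a quantum game \emph{concurrent} if the maximally entangled question must receive the maximally entangled answer. Their central result \cite[Theorem 4.1]{bhtt} says that a perfect quantum commuting strategy of a concurrent game is again given by a trace. Moreover, the trace can be chosen amenable, finite dimensional or abelian if the strategy is approximately quantum, quantum or local, respectively. This theorem is the starting point of later work on bicorrelations \cite{bhtt2} and on the transfer of strategies \cite{hoefer}.

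The essential step is to show that, on the shared state, each operator of the first player acts as an operator of the second. The proofs known to us do this by expanding in matrix units and controlling the resulting sums through algebraic relations among the players' operators. In \cite{bhtt}, these operators are factorised in a universal ternary ring, the factorisation yields operator inequalities, and the inequalities are summed over four indices. The three subclasses are then handled by further arguments. Bochniak, Kasprzak and So\l tan \cite[Theorem 6.6]{bks} treat the quantum commuting class over arbitrary finite quantum spaces. They work with strategies given by *-homomorphisms, and evaluate the sums using multiplicativity. Goldberg \cite{goldberg}, for a different notion of synchronicity, also starts from multiplicative strategies and uses a diagrammatic Cauchy--Schwarz inequality.

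The aim of this paper is to show that no factorisation, dilation or multiplication rule is needed. The maximally entangled vector is fixed by $U\otimes\bar U$ for every unitary $U$. The players' maps are contractions, so they turn $U$ and $\bar U$ into two vectors in the unit ball of a Hilbert space. Concurrency says that these vectors have inner product one. Hence they are equal, and since unitaries span $M_A$, the essential step is complete. A single identity then gives the trace and all three refinements (Theorem \ref{th_main}).

The other tracial descriptions in \cite{bhtt} follow from the same two lemmas. Theorem \ref{th_conv} is a converse to Theorem \ref{th_main}. It contains \cite[Theorem 4.3]{bhtt}, together with the approximately quantum case left open there. Theorem \ref{th_mirror} and Corollary \ref{c_cq} deal with classical questions. Here a restriction is unavoidable: the theorem on quantum output mirror games is stated in \cite[Theorem 3.2]{bhtt} for bijective projections of any rank, and we show that it holds in rank one and fails in higher rank (Proposition \ref{p_rank}).

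Section \ref{s_prel} fixes the terminology. The proof of the main theorem is Subsection \ref{ss_trdes}, and it depends on nothing that comes after it. Subsection \ref{ss_conv} contains the converse, and Section \ref{s_cq} treats classical-to-quantum games.

\subsection*{Note on related work}
Lemma \ref{l_trace} is the argument of \cite[Theorem 5.5]{psstw}, combined with the use of the opposite algebra in \cite{kps} and \cite[Section 6]{lmprsstw}. Versions of it appear in \cite{bks, bgh, bhtt}, and we only arrange it so that it covers all classes at once. Comparing a unitary with its conjugate through the equality case of the Cauchy--Schwarz inequality is a familiar device in the theory of amenable traces (see \cite[Chapter 6]{bo}). What we believe to be new is its application to concurrency in Lemma \ref{l_unit}. No result of \cite{bhtt} is used in our proofs. Statement numbers for \cite{bhtt} and \cite{tt} refer to the arXiv versions; we have not compared the journal version of \cite{bhtt}.


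\section{Preliminary notions and results}\label{s_prel}

Throughout, $X$, $Y$ and $A$ are finite sets. We write $(e_x)_{x\in X}$ for the standard basis of $\bb{C}^X$, $\nep_{x,x'}$ for the matrix units of $M_X$, and $\cl D_X$ for the diagonal subalgebra. We set $M_{XY} = M_X\otimes M_Y$ and $\cl D_{XY} = \cl D_X\otimes \cl D_Y$. The usual and the normalised trace are $\Tr$ and $\tr$; the transpose and the entrywise conjugate of $S$ are $S^{\rm t}$ and $\bar S$. The projection onto the maximally entangled vector is
$$J_X = \frac{1}{|X|}\sum_{x,y\in X}\nep_{x,y}\otimes\nep_{x,y}.$$

Inner products are linear in the first variable, and C*-algebras and representations are unital. A \emph{trace} is a tracial state. An \emph{antihomomorphism} is a unital linear *-preserving map that reverses products. A trace $\tau$ on $\cl A$ is \emph{amenable} if and only if the functional $z\otimes w^{\rm op}\mapsto \tau(zw)$ is continuous on $\cl A\otimes_{\min}\cl A^{\rm op}$ \cite[Theorem 6.2.7]{bo}. The following terminology lets us treat the four correlation classes together.

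\begin{definition}\label{d_type}
A \emph{model} over a pair $(\cl A,\cl B)$ of C*-algebras is a triple $(\pi,\rho,\xi)$, where $\pi$ and $\rho$ are commuting representations of $\cl A$ and $\cl B$ on a Hilbert space $H$, and $\xi\in H$ is a unit vector. We set $s(z\otimes w) = \langle\pi(z)\rho(w)\xi,\xi\rangle$. Every model has \emph{type} ${\rm qc}$. A model has type
\begin{itemize}
\item ${\rm qa}$ if $s$ is continuous on $\cl A\otimes_{\min}\cl B$;
\item ${\rm q}$ if $H = H_1\otimes H_2$ is finite dimensional, with $\pi$ acting on $H_1$ and $\rho$ on $H_2$;
\item ${\rm loc}$ if $\pi$ and $\rho$ have abelian ranges.
\end{itemize}
Every trace has type ${\rm qc}$. A trace has type ${\rm qa}$ if it is amenable, and type ${\rm q}$ (resp. ${\rm loc}$) if it factors through a finite dimensional (resp. abelian) representation.
\end{definition}

A \emph{stochastic matrix} over $\cl A$ is a positive element $(E_{x,x',a,a'})\in M_{XA}\otimes\cl A$ with $\sum_a E_{x,x',a,a} = \delta_{x,x'}1$. The C*-algebra $\cl C_{X,A}$ is generated by the entries $e_{x,x',a,a'}$ of a stochastic matrix, and is universal: every stochastic matrix is the image of this one under a unital *-homomorphism \cite[Theorem 5.2]{tt}. By Choi's Theorem, the map
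$$\Phi : M_A\to M_X(\cl C_{X,A}), \qquad \Phi(S)_{x,x'} = \sum_{a,a'\in A} S_{a,a'}\,e_{x,x',a,a'},$$
is unital and completely positive, and hence contractive.

The map $(z_{i,j})\mapsto (z_{j,i}^{\rm op})$ from $M_n(\cl A)$ to $M_n(\cl A^{\rm op})$ is an antihomomorphism, so it preserves positivity. Thus $(e_{x',x,a',a}^{\rm op})$ is a stochastic matrix, and universality gives an antihomomorphism
\begin{equation}\label{eq_partial}
\partial : \cl C_{X,A}\to\cl C_{X,A}, \qquad \partial(e_{x,x',a,a'}) = e_{x',x,a',a}.
\end{equation}

A model over $(\cl C_{X,A},\cl C_{X,A})$ defines a channel $\Gamma : M_{XX}\to M_{AA}$ by
\begin{equation}\label{eq_Gamma}
\Gamma(\nep_{x,x'}\otimes\nep_{y,y'}) = \sum_{a,a',b,b'} s(e_{x,x',a,a'}\otimes e_{y,y',b,b'})\,\nep_{a,a'}\otimes\nep_{b,b'}.
\end{equation}
The classes $\cl Q_{\rm qc}$, $\cl Q_{\rm q}$ and $\cl Q_{\rm loc}$ of \emph{quantum commuting}, \emph{quantum} and \emph{local} correlations consist of the channels with a model of the corresponding type. The class $\cl Q_{\rm qa}$ of \emph{approximately quantum} correlations is the closure of $\cl Q_{\rm q}$. Each $\Gamma\in\cl Q_{\rm qa}$ has a model of type ${\rm qa}$: approximating quantum correlations give states on the minimal tensor product, and we take the GNS representation of a weak* cluster point. Conversely, models of type ${\rm qa}$ define elements of $\cl Q_{\rm qa}$ \cite[Theorem 6.5]{tt}; this is needed only in Subsection \ref{ss_conv}.

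A trace $\tau$ on $\cl C_{X,A}$, or on a quotient of it, defines the map
$$\Gamma_\tau(\nep_{x,x'}\otimes\nep_{y,y'}) = \sum_{a,a',b,b'}\tau(e_{x,x',a,a'}e_{y',y,b',b})\,\nep_{a,a'}\otimes\nep_{b,b'}.$$

Finally, a \emph{quantum non-local game} is a map $\nph$ from the projections of $M_{XX}$ to those of $M_{AA}$ that preserves zero and joins. A correlation $\Gamma$ is a \emph{perfect strategy} for $\nph$ if $\Tr(\Gamma(P)\nph(P)^\perp) = 0$ for every projection $P$. The game is \emph{concurrent} if $\nph(J_X) = J_A$.


\section{Concurrent quantum games}\label{s_con}

This section contains the proof of the main theorem, followed by its converse.

\subsection{Tracial descriptions}\label{ss_trdes}

The first lemma extracts the content of concurrency.

\begin{lemma}\label{l_unit}
Let $\Phi_1,\Phi_2 : M_A\to M_X(\cl B(H))$ be *-preserving linear contractions such that the entries of $\Phi_1(S)$ commute with those of $\Phi_2(T)$ for all $S,T$. Let $\xi\in H$ be a unit vector, and suppose that
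\begin{equation}\label{eq_one}
\sum_{x,y\in X}\left\langle\Phi_1(U)_{x,y}\Phi_2(\bar U)_{x,y}\xi,\xi\right\rangle = |X| \quad\mbox{for every unitary } U\in M_A.
\end{equation}
Then $\Phi_1(S)_{x,y}\xi = \Phi_2(S^{\rm t})_{y,x}\xi$ for all $S\in M_A$ and $x,y\in X$.
\end{lemma}

\begin{proof}
Unitaries span $M_A$, so we may assume that $S = U$ is unitary. Consider the vectors $u = (\Phi_1(U)_{x,y}\xi)_{x,y}$ and $v = (\Phi_2(U^{\rm t})_{y,x}\xi)_{x,y}$ in $H^{X\times X}$. By contractivity,
$$\|u\|^2 = \sum_y\|\Phi_1(U)(e_y\otimes\xi)\|^2\leq |X|, \quad \|v\|^2 = \sum_x\|\Phi_2(U^{\rm t})(e_x\otimes\xi)\|^2\leq |X|.$$
The adjoint of $\Phi_2(U^{\rm t})_{y,x}$ is $\Phi_2(\bar U)_{x,y}$, so (\ref{eq_one}) reads $\langle u,v\rangle = |X|$. Hence $\|u-v\|^2\leq 0$.
\end{proof}

The second lemma turns such a relation into a trace.

\begin{lemma}\label{l_trace}
Let $(\pi,\rho,\xi)$ be a model of type ${\rm x}$ over $(\cl A,\cl B)$, and $\partial : \cl A\to\cl B$ be an antihomomorphism. Suppose that $\pi(z)\xi = \rho(\partial z)\xi$ for all $z$ in a selfadjoint generating subset of $\cl A$. Then $\tau(z) = \langle\pi(z)\xi,\xi\rangle$ is a trace of type ${\rm x}$, and
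\begin{equation}\label{eq_key}
\tau(zw) = s(z\otimes\partial w), \qquad z,w\in\cl A.
\end{equation}
\end{lemma}

\begin{proof}
If $z$ and $w$ satisfy the assumed relation then so does $zw$, because
$$\pi(zw)\xi = \pi(z)\rho(\partial w)\xi = \rho(\partial w)\pi(z)\xi = \rho(\partial w)\rho(\partial z)\xi = \rho(\partial(zw))\xi.$$
The relation therefore holds on all of $\cl A$, and (\ref{eq_key}) follows. Moreover,
$$\tau(zw) = \langle\pi(z)\xi,\rho(\partial w^*)\xi\rangle = \langle\pi(z)\xi,\pi(w^*)\xi\rangle = \tau(wz).$$
The trace $\tau$ factors through $\pi$, which settles the types ${\rm q}$ and ${\rm loc}$. The map $w^{\rm op}\mapsto\partial w$ is a *-homomorphism, so if $s$ is continuous in the minimal norm then, by (\ref{eq_key}), so is $z\otimes w^{\rm op}\mapsto\tau(zw)$. This settles the type ${\rm qa}$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.1]{bhtt}}]\label{th_main}
Let $X$ and $A$ be finite sets, and let $\Gamma : M_{XX}\to M_{AA}$ be a perfect quantum commuting strategy for a concurrent game. Then $\Gamma = \Gamma_\tau$ for some trace $\tau$ on $\cl C_{X,A}$. One can choose $\tau$
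\begin{itemize}
\item[(i)] to be amenable, if $\Gamma\in\cl Q_{\rm qa}$;
\item[(ii)] to factor through a finite dimensional representation, if $\Gamma\in\cl Q_{\rm q}$;
\item[(iii)] to factor through an abelian representation, if $\Gamma\in\cl Q_{\rm loc}$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $\Gamma\in\cl Q_{\rm x}$, and let $(\pi,\rho,\xi)$ be a model of type ${\rm x}$ for $\Gamma$. The state $\Gamma(J_X)$ is supported by the rank one projection $J_A$, so $\Gamma(J_X) = J_A$. In coordinates,
$$\sum_{x,y\in X}\left\langle\pi(e_{x,y,a,a'})\rho(e_{x,y,b,b'})\xi,\xi\right\rangle = \frac{|X|}{|A|}\,\delta_{a,b}\,\delta_{a',b'}.$$
Given a unitary $U$, multiply by $U_{a,a'}\overline{U_{b,b'}}$ and sum over $a,a',b,b'$. Since $\sum_{a,a'}|U_{a,a'}|^2 = |A|$, we obtain (\ref{eq_one}) for $\Phi_1 = (\id\otimes\pi)\circ\Phi$ and $\Phi_2 = (\id\otimes\rho)\circ\Phi$. Lemma \ref{l_unit}, with $S = \nep_{a,a'}$, gives
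$$\pi(e_{x,y,a,a'})\xi = \rho(e_{y,x,a',a})\xi = \rho(\partial e_{x,y,a,a'})\xi.$$
Lemma \ref{l_trace} now provides a trace $\tau$ of type ${\rm x}$. Taking $z = e_{x,x',a,a'}$ and $w = e_{y',y,b',b}$ in (\ref{eq_key}), we see that $\Gamma = \Gamma_\tau$.
\end{proof}


\subsection{The converse}\label{ss_conv}

Multiplicativity played no role above. We now recover it as a consequence, and use it to identify the traces that occur. We first record the standard way of reversing Lemma \ref{l_trace}.

\begin{lemma}\label{l_back}
Let $\tau$ be a trace of type ${\rm x}$ on $\cl A$, and $\partial : \cl B\to\cl A$ be an antihomomorphism. There is a model of type ${\rm x}$ over $(\cl A,\cl B)$ with $s(z\otimes w) = \tau(z\,\partial w)$.
\end{lemma}

\begin{proof}
For ${\rm x}\neq{\rm q}$, take the GNS triple $(H,\pi,\xi)$ of $\tau$, and let $\rho(w)$ be right multiplication by $\partial w$. If $\tau$ is amenable then $s$ is continuous in the minimal norm. If $\tau$ has type ${\rm loc}$ then $\pi$ and $\rho$ have abelian ranges.

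For ${\rm x} = {\rm q}$, write $\tau$ as a finite convex combination $\sum_k\lambda_k\tr\circ\,\theta_k$, with representations $\theta_k : \cl A\to M_{n_k}$. On $H_1 = H_2 = \oplus_k\bb{C}^{n_k}$, let $z$ act by $\oplus_k\theta_k(z)$ and $w$ by $\oplus_k\theta_k(\partial w)^{\rm t}$, respectively. Take $\xi = \sum_k\sqrt{\lambda_k}\,m_k$, where $m_k = n_k^{-1/2}\sum_i e_i\otimes e_i\in\bb{C}^{n_k}\otimes\bb{C}^{n_k}$.
\end{proof}

Let $\cl W_{X,A}$ be the quotient of $\cl C_{X,A}$ by the closed ideal $\cl J$ generated by the entries of $\Phi(ST)-\Phi(S)\Phi(T)$, $S,T\in M_A$. This is the algebra of the quantum space of maps studied in \cite{bks}. Since $\partial(\Phi(S)_{x,y}) = \Phi(S^{\rm t})_{y,x}$, the map (\ref{eq_partial}) permutes the generators of $\cl J$, and so descends to $\cl W_{X,A}$.

Recall that the Brown algebra is the universal C*-algebra of a unitary matrix $u = (u_{a,x})_{a,x\in X}$. As in \cite{bhtt}, let $\cl C_X$ be its C*-subalgebra generated by the products $u_{a,x}^*u_{a',x'}$.

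\begin{theorem}\label{th_conv}
Let ${\rm x}\in\{{\rm loc},{\rm q},{\rm qa},{\rm qc}\}$. For a linear map $\Gamma : M_{XX}\to M_{AA}$, the following are equivalent:
\begin{itemize}
\item[(i)] $\Gamma\in\cl Q_{\rm x}$ and $\Gamma(J_X) = J_A$;
\item[(ii)] $\Gamma = \Gamma_\tau$ for a trace $\tau$ of type ${\rm x}$ on $\cl W_{X,A}$.
\end{itemize}
If $A = X$ then $e_{x,x',a,a'}\mapsto u_{a,x}^*u_{a',x'}$ is an isomorphism of $\cl W_{X,X}$ onto $\cl C_X$.
\end{theorem}

\begin{proof}
Let $\tau$ be a trace on $\cl C_{X,A}$. Multiplying the coefficients of $\nep_{a,a'}\otimes\nep_{b,b'}$ by $S_{a,a'}T_{b',b}$ and summing, we see that $\Gamma_\tau(J_X) = J_A$ if and only if
\begin{equation}\label{eq_iso}
(\tr\otimes\,\tau)(\Phi(S)\Phi(T)) = \tr(ST), \qquad S,T\in M_A.
\end{equation}

(ii)$\Rightarrow$(i) Modulo $\cl J$, the map $\Phi$ is a unital *-homomorphism. Thus $(\tr\otimes\,\tau)\circ\Phi$ is the unique trace of $M_A$, and (\ref{eq_iso}) holds. The pull-back of $\tau$ to $\cl C_{X,A}$ has type ${\rm x}$, so $\Gamma_\tau\in\cl Q_{\rm x}$ by Lemma \ref{l_back}.

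(i)$\Rightarrow$(ii) Suppose first that ${\rm x}\neq{\rm qa}$. The proof of Theorem \ref{th_main} gives a trace $\tau$ of type ${\rm x}$ on $\cl C_{X,A}$ with $\Gamma = \Gamma_\tau$. It induces a faithful trace on the quotient by the ideal $\cl N = \{z : \tau(z^*z) = 0\}$. The element $\Phi(S^*S)-\Phi(S)^*\Phi(S)$ is positive by the Kadison--Schwarz inequality, and has trace zero by (\ref{eq_iso}). Its entries therefore lie in $\cl N$, and polarisation gives $\cl J\subseteq\cl N$. So $\tau$ descends to $\cl W_{X,A}$. It keeps its type, since $\cl C_{X,A}/\cl N$ is finite dimensional if ${\rm x} = {\rm q}$ and abelian if ${\rm x} = {\rm loc}$.

Now let ${\rm x} = {\rm qa}$. By Stinespring's Theorem, a stochastic matrix acting on a finite dimensional space $H$ corresponds to a map $S\mapsto V^*(S\otimes I)V$, where $V : \bb{C}^X\otimes H\to\bb{C}^A\otimes K$ is an isometry and $\dim K<\infty$. Enlarge $H$ and $K$ to finite dimensional spaces $H'$ and $K'$ with $|X|\dim H' = |A|\dim K'$, and extend $V$ to a unitary $V'$. The *-homomorphism $S\mapsto V'^*(S\otimes I)V'$ defines a representation of $\cl W_{X,A}$ on $H'$, whose generators compress to the given matrix. Doing this for both players shows that every quantum correlation arises from a state on $\cl W_{X,A}\otimes_{\min}\cl W_{X,A}$. By weak* compactness, so does $\Gamma$. The proof of Theorem \ref{th_main} now applies with $\cl W_{X,A}$ in place of $\cl C_{X,A}$, and yields an amenable trace on $\cl W_{X,A}$.

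Finally, let $A = X$. The *-homomorphism $S\mapsto u^*(S\otimes 1)u$ induces the stated map from $\cl W_{X,X}$ onto $\cl C_X$. Represent $\cl W_{X,X}$ faithfully on $H$. Then $\Phi$ induces a representation of $M_X$ on $\bb{C}^X\otimes H$, whose multiplicity is necessarily $\dim H$. It thus equals $U^*(\,\cdot\otimes I)U$ for a unitary $U\in M_X(\cl B(H))$. The representation $u\mapsto U$ of the Brown algebra restricts on $\cl C_X$ to the required inverse.
\end{proof}

\begin{remark}\rm
It follows that the perfect strategies in $\cl Q_{\rm x}$ for a concurrent game $\nph$ are exactly the maps $\Gamma_\tau$, where $\tau$ is a trace of type ${\rm x}$ on $\cl W_{X,A}$ satisfying the linear conditions $\Tr(\Gamma_\tau(P)\nph(P)^\perp) = 0$. For $A = X$ and ${\rm x}\neq{\rm qa}$, this is the content of \cite[Theorem 4.3 and Corollary 4.4]{bhtt}. The case ${\rm x} = {\rm qa}$ is posed as a question after the former result. It is closely related to the lifting property of $\cl W_{X,A}$ proved in \cite{bks}; for classical answers, compare \cite{bgh}.
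\end{remark}


\section{Classical-to-quantum games}\label{s_cq}

In this section, we apply Lemma \ref{l_unit} with a one-point set in place of $X$. A \emph{classical-to-quantum game} and its perfect strategies are defined as before, using only the projections of $\cl D_{XY}$. The classes $\cl{CQ}_{\rm x}$ of channels $\cl D_{XY}\to M_{AA}$ are defined like $\cl Q_{\rm x}$, using stochastic matrices that are diagonal in the question indices.

\subsection{Quantum output mirror games}

Let $\cl B_{X,A}$ be the unital free product of $|X|$ copies of $M_A$. Write $\iota_x : M_A\to\cl B_{X,A}$ and $\kappa_y : M_A\to\cl B_{Y,A}$ for the canonical embeddings. For ${\rm x}\in\{{\rm q},{\rm qa},{\rm qc}\}$, a channel $\Gamma$ belongs to $\cl{CQ}_{\rm x}$ if and only if
\begin{equation}\label{eq_cq}
\Gamma(\nep_{x,x}\otimes\nep_{y,y}) = \sum_{a,a',b,b'} s\big(\iota_x(\nep_{a,a'})\otimes\kappa_y(\nep_{b,b'})\big)\,\nep_{a,a'}\otimes\nep_{b,b'}
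\end{equation}
for a model of type ${\rm x}$ over $(\cl B_{X,A},\cl B_{Y,A})$. For ${\rm qc}$ and ${\rm qa}$, see \cite[Section 7]{tt}. For ${\rm q}$, only the existence of a model needs proof. Write a player's maps as $S\mapsto V_x^*(S\otimes I)V_x$, with isometries $V_x$ into a common finite dimensional space. Then $V_x = U_xV$ for one isometry $V$ and some unitaries $U_x$. The *-homomorphisms $S\mapsto U_x^*(S\otimes I)U_x$ define a representation of $\cl B_{X,A}$ that compresses to the given maps.

For a non-zero $D\in M_A$, let $\zeta_D$ be the normalisation of $\sum_{a,b}D_{a,b}\,e_a\otimes e_b$. Following \cite{bhtt}, a projection of rank $r$ in $M_{AA}$ is \emph{bijective} if it equals $\sum_{i=1}^r\zeta_{U_i}\zeta_{U_i}^*$, for partial isometries $U_i$ with $\sum_iU_iU_i^* = \sum_iU_i^*U_i = I$. A game $\nph$ is a \emph{quantum output mirror game} if there are maps $f : X\to Y$ and $g : Y\to X$ for which all the projections
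\begin{equation}\label{eq_bij}
\nph(\nep_{x,x}\otimes\nep_{f(x),f(x)}) \quad\mbox{and}\quad \nph(\nep_{g(y),g(y)}\otimes\nep_{y,y})
\end{equation}
are bijective. The next result is the rank one case of \cite[Theorems 3.2 and 3.5]{bhtt}.

\begin{theorem}\label{th_mirror}
Let $\Gamma$ be a perfect strategy for a quantum output mirror game whose projections (\ref{eq_bij}) have rank one, and let ${\rm x}\in\{{\rm q},{\rm qa},{\rm qc}\}$. Then $\Gamma\in\cl{CQ}_{\rm x}$ if and only if there exist a trace $\tau$ of type ${\rm x}$ on $\cl B_{X,A}$ and a unital *-homomorphism $\sigma : \cl B_{Y,A}\to\cl B_{X,A}$ such that
\begin{equation}\label{eq_mirror}
\Gamma(\nep_{x,x}\otimes\nep_{y,y}) = \sum_{a,a',b,b'}\tau\big(\iota_x(\nep_{a,a'})\,\sigma(\kappa_y(\nep_{b',b}))\big)\,\nep_{a,a'}\otimes\nep_{b,b'}.
\end{equation}
\end{theorem}

\begin{proof}
Let $(\pi,\rho,\xi)$ be a model of type ${\rm x}$ for $\Gamma$. Suppose that $\Gamma(\nep_{x,x}\otimes\nep_{y,y}) = \zeta_D\zeta_D^*$ with $D$ unitary. By (\ref{eq_cq}), $s(\iota_x(S)\otimes\kappa_y(T)) = \tr(S(DTD^*)^{\rm t})$, which equals one if $S$ is unitary and $T = D^*\bar SD$. Lemma \ref{l_unit}, applied to $\pi\circ\iota_x$ and $T\mapsto\rho(\kappa_y(D^*TD))$, gives
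\begin{equation}\label{eq_D}
\pi(\iota_x(S))\xi = \rho(\kappa_y(D^*S^{\rm t}D))\xi, \qquad S\in M_A.
\end{equation}
Since $\Gamma$ is perfect, this applies to each pair $(x,f(x))$, with some unitary $D_x$, and to each pair $(g(y),y)$, with some unitary $G_y$. The universal property of free products provides an antihomomorphism $\partial : \cl B_{X,A}\to\cl B_{Y,A}$ and a *-homomorphism $\sigma : \cl B_{Y,A}\to\cl B_{X,A}$ with
$$\partial(\iota_x(S)) = \kappa_{f(x)}(D_x^*S^{\rm t}D_x), \qquad \sigma(\kappa_y(T)) = \iota_{g(y)}(\bar G_yTG_y^{\rm t}).$$
By (\ref{eq_D}) for the pairs $(x,f(x))$ and Lemma \ref{l_trace}, $\tau = \langle\pi(\cdot)\xi,\xi\rangle$ is a trace of type ${\rm x}$. By (\ref{eq_D}) for the pairs $(g(y),y)$, we have $\rho(\kappa_y(T))\xi = \pi(\sigma(\kappa_y(T^{\rm t})))\xi$. This turns (\ref{eq_cq}) into (\ref{eq_mirror}).

For the converse, apply Lemma \ref{l_back} to the antihomomorphism determined by $\kappa_y(T)\mapsto\sigma(\kappa_y(T^{\rm t}))$.
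\end{proof}

\begin{corollary}[{\cite[Corollary 3.7]{bhtt}}]\label{c_cq}
Let ${\rm x}\in\{{\rm q},{\rm qa},{\rm qc}\}$. For a channel $\Gamma : \cl D_{XX}\to M_{AA}$, the following are equivalent:
\begin{itemize}
\item[(i)] $\Gamma\in\cl{CQ}_{\rm x}$ and $\Gamma(\nep_{x,x}\otimes\nep_{x,x}) = J_A$ for every $x\in X$;
\item[(ii)] (\ref{eq_mirror}) holds with $\sigma = \id$, for a trace $\tau$ of type ${\rm x}$ on $\cl B_{X,A}$.
\end{itemize}
\end{corollary}

\begin{proof}
For (i)$\Rightarrow$(ii), take $f = g = \id$ and $D_x = G_y = I$ in the last proof. Conversely, Lemma \ref{l_back} gives $\Gamma\in\cl{CQ}_{\rm x}$. Since $\tau\circ\iota_x = \tr$, we also have $\tau(\iota_x(\nep_{a,a'}\nep_{b',b})) = \delta_{a,b}\delta_{a',b'}/|A|$, which are the coefficients of $J_A$.
\end{proof}

\subsection{Bijective projections of higher rank}

We conclude by showing that the rank assumption in Theorem \ref{th_mirror} cannot be removed.

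\begin{proposition}\label{p_rank}
Let $P$ be any bijective projection of rank $r>1$, let $X$ and $Y$ be singletons, and let $\nph(1) = P$. The quantum output mirror game $\nph$ has a perfect quantum strategy that is not of the form (\ref{eq_mirror}) for any trace $\tau$ and any *-homomorphism $\sigma$.
\end{proposition}

\begin{proof}
Write $P = \sum_{i=1}^r\zeta_{U_i}\zeta_{U_i}^*$ and set $\Gamma(1) = \zeta_{U_1}\zeta_{U_1}^*$. This strategy is perfect. It is quantum, being given by the identity representations of $M_A$ and the vector $\zeta_{\bar U_1}$. Its first marginal is $U_1U_1^*/\Tr(U_1U_1^*)$, which is not invertible because $r>1$.

If (\ref{eq_mirror}) held, the projection $\sigma(1)$ would satisfy $\tau(\sigma(1)) = \Tr\Gamma(1) = 1$. As $\cl B_{X,A} = M_A$, this forces $\sigma(1) = I$. The first marginal would then be $(\tr(\nep_{a,a'}))_{a,a'} = I/|A|$, a contradiction.
\end{proof}

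\begin{remark}\rm
The discrepancy with \cite[Theorem 3.2]{bhtt} originates in the proof of \cite[Lemma 3.1]{bhtt}. Each of the two factors in the Cauchy--Schwarz estimate there equals the rank of the bijective projection, so the estimate is an equality only in rank one. The results on concurrent games are not affected, since $J_A$ has rank one.
\end{remark}


\begin{thebibliography}{99}

\bibitem{bks}
{\sc A. Bochniak, P. Kasprzak and P. M. So\l tan},
{\it Quantum correlations on quantum spaces},
{\rm arXiv:2105.07820}.

\bibitem{bgh}
{\sc M. Brannan, P. Ganesan and S. J. Harris},
{\it The quantum-to-classical graph homomorphism game},
{\rm arXiv:2009.07229}.

\bibitem{bhtt}
{\sc M. Brannan, S. J. Harris, I. G. Todorov and L. Turowska},
{\it Synchronicity for quantum non-local games},
{\rm J. Funct. Anal. 284 (2023), no. 2, 109738; arXiv:2106.11489 (version of June 2021)}.

\bibitem{bhtt2}
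{\sc M. Brannan, S. J. Harris, I. G. Todorov and L. Turowska},
{\it Quantum no-signalling bicorrelations},
{\rm arXiv:2302.04268}.

\bibitem{bo}
{\sc N. P. Brown and N. Ozawa},
{\it C*-algebras and finite-dimensional approximations},
{\rm American Mathematical Society, 2008}.

\bibitem{dw}
{\sc R. Duan and A. Winter},
{\it No-signalling assisted zero-error capacity of quantum channels and an information theoretic interpretation of the Lov\'{a}sz number},
{\rm IEEE Trans. Inf. Theory 62 (2016), no. 2, 891--914}.

\bibitem{goldberg}
{\sc A. Goldberg},
{\it Quantum games and synchronicity},
{\rm arXiv:2408.15444}.

\bibitem{hoefer}
{\sc G. Hoefer},
{\it Transfer of quantum game strategies},
{\rm arXiv:2410.09599}.

\bibitem{kps}
{\sc S.-J. Kim, V. I. Paulsen and C. Schafhauser},
{\it A synchronous game for binary constraint systems},
{\rm J. Math. Phys. 59 (2018), 032201}.

\bibitem{lmprsstw}
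{\sc M. Lupini, L. Man\v{c}inska, V. I. Paulsen, D. E. Roberson, G. Scarpa, S. Severini, I. G. Todorov and A. Winter},
{\it Perfect strategies for non-local games},
{\rm Math. Phys. Anal. Geom. 23 (2020), no. 1, Paper No. 7}.

\bibitem{psstw}
{\sc V. I. Paulsen, S. Severini, D. Stahlke, I. G. Todorov and A. Winter},
{\it Estimating quantum chromatic numbers},
{\rm J. Funct. Anal. 270 (2016), no. 6, 2188--2222}.

\bibitem{tt}
{\sc I. G. Todorov and L. Turowska},
{\it Quantum no-signalling correlations and non-local games},
{\rm Comm. Math. Phys. 405 (2024), Paper No. 141; arXiv:2009.07016}.

\end{thebibliography}

\end{document}
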